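\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\greedy}{\textsc{Greedy}}
\newcommand{\clock}{\textsc{Clock}}
\newcommand{\liq}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{\bf Tight Bounds for Greedy Bailouts and\\ Better Monotone Policies in Financial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regulator injects cash into a network of indebted banks in order to increase the sum of the payments they make. The greedy policy, which always funds the bank with the highest threat index, needs no knowledge of the budget and never takes money back. Kanellopoulos, Kyropoulou and Zhou showed that its approximation ratio is at most $3/4$, and that $3/4$ is tight when the budget is suitably small. We determine the ratio for every budget and every value of the largest threat index. In particular, with no restriction on the input, it is exactly $1-1/e$.

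We then ask how much of this loss is forced by not knowing the budget. We show that every network has a monotone, budget-agnostic policy that obtains at least $0.82$ of the optimum at all budgets simultaneously, and that such a policy can be computed in polynomial time. We also construct networks in which no such policy exceeds $\sqrt3/2+\varepsilon$, where $\sqrt3/2\approx0.866$.
\end{abstract}

\section{Introduction}

In the model of \citet{EN01}, banks hold external assets and owe money to one another. A bank that cannot pay in full divides everything it has among its lenders, in proportion to their claims. Cash given to such a bank is therefore passed on, and one unit may be paid several times before it reaches a solvent bank. The resulting increase in total payments, per unit of cash, is the bank's \emph{threat index} \citep{Dem18}. The sum of all payments is the \emph{liquidity} of the system.

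A regulator who knows her budget can maximize liquidity by solving a linear program. The solution, however, is not monotone in the budget: a bank that is funded under a small budget may receive nothing under a larger one \citep{Dem18}. This is a difficulty when funds are released in stages and earlier transfers cannot be reclaimed.

For this reason, \citet{KKZ25} study the policy \greedy, which funds a bank of highest threat index until some bank becomes solvent, and then recomputes the indices. Let $\mu$ be the largest initial threat index and let $t_1$ be the size of the first injection. Their Theorem~3 states that the approximation ratio of \greedy\ is at most $3/4$, and that this is tight for budgets $M\le t_1\mu/(\mu-1)$. The condition is restrictive. If $\mu\ge2$, it covers only budgets up to twice the first injection, and that injection can be arbitrarily small. Two questions remain. What does \greedy\ guarantee for an arbitrary budget? And can another policy with the same two advantages do better?

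\subsection{Our contribution}

We answer the first question completely. Theorem~\ref{thm:greedy} gives the exact worst-case ratio of \greedy\ as a function of $\mu$ and $t_1/M$. The function has three regimes, and the first of them is precisely the range treated by \citet{KKZ25}. The bound of $3/4$ does not extend to the other two: over all inputs, the ratio is exactly $1-1/e\approx0.632$ (Corollary~\ref{cor:greedy}).

Regarding the second question, we give a monotone, budget-agnostic policy whose ratio exceeds $0.82$ on every network and for every budget (Theorem~\ref{thm:clock}). This is more than \greedy\ guarantees even for restricted budgets. A policy with this guarantee, which is moreover nearly the best monotone policy for the given network, can be computed in polynomial time (Theorem~\ref{thm:lp}). On the negative side, no monotone policy guarantees more than $\sqrt3/2$, regardless of running time (Theorem~\ref{thm:upper}). We do not close the gap between these last two constants.

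\subsection{Related work}

The threat index and its interpretation as a marginal value are due to \citet{Dem18}; Lemma~\ref{lem:threat} below is essentially hers. To our knowledge, the best previous bounds for \greedy\ are those of \citet{KKZ25}. Our tight networks for \greedy\ extend their construction, in which an upstream bank loses its value once a downstream path has been funded. \citet{PK22} analyze a greedy algorithm in a different setting, where each bank receives either a fixed amount or nothing; their guarantee depends on parameters of the network. The inequality that produces $1-1/e$ in our analysis is a continuous form of the classical argument of \citet{NWF78}.

Monotone policies are a divisible counterpart of incremental maximization, where one seeks an ordering of a ground set all of whose prefixes are good \citep{BDGH22,DKSW23}. For monotone submodular set functions, \citet{BBBCDL26} prove that a ratio of $1/1.373\approx0.728$ is achievable, without a bound on the running time, and that $0.8$ cannot be exceeded. From this line of work we take the idea of combining optimal solutions for increasing budgets. Our policy differs in that it buys these solutions fractionally, in amounts determined by the logarithm of the marginal value of money. The logarithmic schedule, and the weighting of budgets in the proof of Theorem~\ref{thm:upper}, are inspired by randomized online bidding \citep{CKNY08}.

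\section{Preliminaries}\label{sec:prelim}

A \emph{financial network} has $n$ banks. Bank $i$ has external assets $e_i\ge0$ and owes $l_{ij}\ge0$ to bank $j\ne i$. Let $L_i=\sum_j l_{ij}$, and let $\pi_{ij}=l_{ij}/L_i$, with $\pi_{ij}=0$ if $L_i=0$. As in Theorem~3 of \citet{KKZ25}, there are no default costs. For a vector $x\ge0$ we write $|x|=\sum_i x_i$, and for a number $a$ we write $a^+=\max\{a,0\}$.

Given cash injections $x\in\mathbb{R}^n_{\ge0}$, let
\[
P(x)=\Big\{p\in\mathbb{R}^n:\ 0\le p_i\le L_i \text{ and } p_i\le e_i+x_i+\sum_j\pi_{ji}p_j \text{ for all } i\Big\}.
\]
This set has a coordinatewise greatest element $p(x)$, the vector of \emph{maximal clearing payments}, and it satisfies $p_i(x)=\min\{L_i,\ e_i+x_i+\sum_j\pi_{ji}p_j(x)\}$ \citep{EN01}. The \emph{liquidity} is $\liq(x)=|p(x)|$, and the \emph{increased liquidity} is $\Delta\liq(x)=\liq(x)-\liq(0)$. For a budget $M\geq 0$, let
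\[
\OPT(M)=\max\{\Delta\liq(x):\ x\ge0,\ |x|\le M\}.
\]
Each of $p_i$, $\Delta\liq$ and $\OPT$ is the value of a linear program as a function of its right-hand side. These functions are therefore continuous, concave and piecewise linear, and they are clearly nondecreasing.

The banks in $D(x)=\{i: p_i(x)<L_i\}$ are \emph{in default}, and the others are \emph{solvent}. We assume $D(0)\neq\emptyset$, since otherwise there is nothing to gain. The \emph{threat indices} $\mu_i=\mu_i(x)$ are defined by
\[
\mu_i=1+\sum_{j\in D(x)}\pi_{ij}\mu_j\quad\text{for } i\in D(x),\qquad \mu_i=0\quad\text{otherwise}.
\]

\greedy\ works in rounds. In round $k$ it selects a bank of highest threat index and gives it the least amount $t_k$ that makes some defaulting bank solvent, or the remaining budget if that is smaller. It stops when the budget is spent or all banks are solvent.

\begin{definition}
A \emph{monotone policy} for a network assigns to every budget $M\ge0$ an injection vector $x(M)\ge0$ with $|x(M)|\le M$, such that $x(M)\le x(M')$ whenever $M\le M'$. Its \emph{approximation ratio} is $\inf_{M>0}\Delta\liq(x(M))/\OPT(M)$.
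\end{definition}

A monotone policy is budget-agnostic: the regulator follows it until the money runs out. \greedy\ is such a policy. Randomization does not help, since by concavity the average of a random monotone policy does at least as well as the random policy does in expectation.

\medskip
\noindent\textbf{An example.} Consider a network without external assets that contains a path $a_1\to a_2\to a_3\to z$ with all liabilities equal to $2$, and a path $b_1\to b_2\to z$ with all liabilities equal to $3$. A further bank $w$ owes $2$ to $a_1$, $3$ to $b_1$ and $1$ to $z$. Let $M=6$, and suppose ties are broken against $w$. Initially $a_1$ and $w$ have the highest threat index, namely $3$, and \greedy\ gives $2$ to $a_1$. Then $b_1$ and $w$ both have index $2$, and \greedy\ gives $3$ to $b_1$. The last unit goes to $w$, for a total of $6+6+1=13$. Giving all $6$ units to $w$ yields $18$. The ratio $13/18$ is already below $3/4$.

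\medskip
We will use the following property of threat indices, whose proof we include for completeness.

\begin{lemma}\label{lem:threat}
For every $x\ge0$, the threat indices are uniquely defined and are at least $1$ on $D(x)$. For every $y\ge0$,
\[
\Delta\liq(y)\le\Delta\liq(x)+\sum_i\mu_i(x)(y_i-x_i),
\]
with equality if $D(y)=D(x)$.
\end{lemma}

\begin{proof}
Let $D=D(x)$ and let $\Pi_D=(\pi_{ij})_{i,j\in D}$, a substochastic matrix. If its spectral radius were $1$, the Perron--Frobenius theorem would give a nonzero vector $q\ge0$, supported on $D$, with $q_i=\sum_{j\in D}\pi_{ji}q_j$ for $i\in D$. Then $p(x)+\varepsilon q\in P(x)$ for small $\varepsilon>0$, contradicting the maximality of $p(x)$. Hence the spectral radius is below $1$, and the indices on $D$ are given by $\sum_{k\ge0}\Pi_D^k\mathbf 1\ge\mathbf 1$.

Now let $p=p(y)$. For every $i\in D$,
\[
p_i-\sum_{j\in D}\pi_{ji}p_j\le e_i+y_i+\sum_{j\notin D}\pi_{ji}L_j .
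\]
Multiply by $\mu_i(x)$ and sum over $i\in D$. By the definition of the indices, the left-hand side becomes $\sum_{j\in D}p_j$. Adding $p_j\le L_j$ for $j\notin D$ gives $\liq(y)\le c+\sum_i\mu_i(x)y_i$, where $c$ does not depend on $y$. All inequalities used are equalities when $D(y)=D$, and in particular when $y=x$. The lemma follows.
\end{proof}

\noindent\textbf{Pipes.} Our constructions use paths whose length need not be an integer. A \emph{pipe} of capacity $C>0$ and length $\ell\ge1$ consists of banks $b_1,\dots,b_k$, where $k=\lfloor\ell\rfloor$, each with total liability $C$ and no external assets. We call $b_1$ the \emph{head}. For $j<k$, bank $b_j$ owes only $b_{j+1}$. If $\ell>k$, then $b_k$ owes $(\ell-k)C$ to an extra bank $b'$, which has no external assets and total liability $(\ell-k)C$. The remaining liability of $b_k$ and the liability of $b'$ add up to $C$ and form the \emph{outlet}. Both are divided among lenders outside the pipe in the same prescribed shares. Pipes have the following properties.

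\begin{itemize}
\item[(P1)] If $A\le C$ units enter at the head and nothing enters elsewhere, then the banks of the pipe pay $\ell A$ in total, and $A$ leaves through the outlet. They are all in default if $A<C$, and all solvent if $A=C$.
\item[(P2)] If $A$ units in total enter at arbitrary banks of the pipe, then these banks pay at most $\ell\min\{A,C\}$ in total, and at most $A$ leaves through the outlet.
\item[(P3)] If all banks of the pipe are in default, the head has threat index $\ell+d$, where $d$ is the share-weighted average of the threat indices of the outside lenders. All other banks of the pipe have smaller indices.
\end{itemize}

Property (P1) is immediate. For (P2), the liabilities of the pipe add up to $\ell C$, and a unit entering at $b_j$ or at $b'$ generates at most $\ell-j+1$ or $1$ units of payments in the pipe, respectively. For (P3), the index of $b'$ is $1+d$ and that of $b_j$ is $\ell-j+1+d$.

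A \emph{sink} is a bank without liabilities. All networks that we construct are acyclic and have $\liq(0)=0$. Our negative results thus also hold when ratios are measured in total liquidity. So do our positive results, because $\liq(0)\ge0$.

\section{The approximation ratio of \greedy}\label{sec:greedy}

Let $\mu=\max_i\mu_i(0)$. By Lemma~\ref{lem:threat}, $\OPT(M)\le\mu M$. \greedy\ gains $\mu$ per unit during its first round, and at least $1$ per unit while some bank is in default. It is therefore optimal if $M\le t_1$ or $\mu=1$. The next theorem covers all other inputs.

\begin{theorem}\label{thm:greedy}
Let $\mu>1$ and $0<s<1$. Over all inputs with largest initial threat index $\mu$ and with $t_1=sM$, the infimum of the ratio between the increased liquidity of \greedy\ and $\OPT(M)$ is
\[
R(\mu,s)=
\begin{cases}
s+\dfrac{1-s}{\mu}, & \text{if } \mu(1-s)\le1,\\[2ex]
1-\dfrac{s+\ln\big(\mu(1-s)\big)}{\mu}, & \text{if } 1<\mu(1-s)<e^{1-s},\\[2ex]
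1-(1-s)e^{s-1}, & \text{if } \mu(1-s)\ge e^{1-s}.
\end{cases}
\]
This holds for every tie-breaking rule.
\end{theorem}

\begin{proof}
By scaling all amounts, we may assume $M=1$. We first prove the guarantee and then construct networks that match it.

\medskip
\textbf{The guarantee.} If \greedy\ makes all banks solvent, it is optimal, so assume that it does not. Let $x(t)$ be its injection vector after spending $t$, and let $g(t)=\Delta\liq(x(t))$. The set of defaulting banks does not change within a round. By the equality case of Lemma~\ref{lem:threat}, the continuous function $g$ therefore satisfies
\[
g'(t)=\max_i\mu_i(x(t))\ge1
\]
at all but finitely many $t\in(0,1)$, and $g(s)=\mu s$. Let $Z=\OPT(1)\le\mu$, attained by $y$. As $x(t)\ge0$ and $|y|\le1$, Lemma~\ref{lem:threat} also gives
\[
Z\le g(t)+\sum_i\mu_i(x(t))\,y_i\le g(t)+g'(t).
\]
Thus $r=g/Z$ satisfies $r(s)\ge s$ and $r'\ge\phi(r)$, where $\phi(r)=\max\{1/\mu,\,1-r\}$.

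Let $u$ be the solution of
\begin{equation}\label{eq:ode}
u'=\phi(u),\qquad u(s)=s.
\end{equation}
The function $\Phi(v)=\int_s^v d\xi/\phi(\xi)$ is strictly increasing, and $\Phi(r(1))\ge1-s=\Phi(u(1))$. Hence $r(1)\ge u(1)$.

It remains to compute $u(1)$. If $\mu(1-s)\le1$, then $u'=1/\mu$ throughout, which gives the first case. Otherwise, $1-u(t)=(1-s)e^{s-t}$ until time $t^*=s+\ln(\mu(1-s))$, at which $u=1-1/\mu$, and $u'=1/\mu$ afterwards. If $t^*<1$, then $u(1)=1-t^*/\mu$, which is the second case. If $t^*\ge1$, we obtain the third. So $u(1)=R(\mu,s)$.

\medskip
\textbf{Matching networks.} Suppose we are given $a\ge1$ and positive numbers $q_i,C_i,\ell_i$, for $i=1,\dots,N$, such that
\begin{equation}\label{eq:design}
C_1=s,\qquad \ell_1=\mu,\qquad q_i\le C_i,\qquad \sum_iC_i\le1,\qquad \ell_i=a+\sum_{j\ge i}q_j\ell_j .
\end{equation}
Note that $\ell_1>\dots>\ell_N>1$. Fix a small $\eta>0$. The network consists of a sink, $N$ \emph{side pipes} and a \emph{main pipe}. Side pipe $i$ has capacity $C_i$ and length $\ell_i$, and its outlet goes to the sink. The main pipe has capacity $1$ and length $a$. Its outlet sends a share $(1-\eta)q_i$ to the head of side pipe $i$, and the rest to the sink.

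Suppose that \greedy\ has filled side pipes $1,\dots,i-1$ and has injected nothing else. By (P3), the head of the main pipe has threat index $a+(1-\eta)\sum_{j\ge i}q_j\ell_j<\ell_i$. The head of side pipe $i$ is thus the unique bank of highest index, and by (P1) it receives $C_i$. Consequently, the largest initial index is $\mu$, we have $t_1=s$, and no ties arise. After filling all side pipes, \greedy\ gives any remaining money to the head of the main pipe. Its increased liquidity is
\begin{equation}\label{eq:gain}
\sum_iC_i\ell_i+a\Big(1-\sum_iC_i\Big).
\end{equation}
Giving the whole budget to the head of the main pipe yields $a+(1-\eta)\sum_iq_i\ell_i\ge(1-\eta)\mu$. Since $\eta$ is arbitrary, it suffices to choose the parameters so that \eqref{eq:gain} approaches $\mu R(\mu,s)$.

If $\mu(1-s)\le1$, take $N=1$, $a=1$ and $q_1=1-1/\mu\le s$. Then \eqref{eq:design} holds, and \eqref{eq:gain} equals $\mu s+1-s=\mu R(\mu,s)$.

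If $\mu(1-s)>1$, take $N\ge2$ and let
\[
T=\min\{1-s,\ \ln(\mu(1-s))\},\qquad \delta=1-e^{-T/(N-1)}.
\]
Set $q_1=C_1=s$ and $q_i=C_i=\delta$ for $i\ge2$. Set $\ell_1=\mu$, $\ell_{i+1}=(1-C_i)\ell_i$, and $a=\ell_{N+1}=\mu(1-s)e^{-T}$. Then $a\ge1$ and $\sum_iC_i\le s+T\le1$. The last condition in \eqref{eq:design} follows by summing $C_j\ell_j=\ell_j-\ell_{j+1}$ over $j\ge i$. In particular, $\sum_iC_i\ell_i=\mu-a$, so \eqref{eq:gain} equals $\mu-a(s+(N-1)\delta)$. As $N\to\infty$, this tends to $\mu-a(s+T)$. In the second case of the theorem $a=1$, and in the third $s+T=1$. In both cases the limit is $\mu R(\mu,s)$.
\end{proof}

The condition $\mu(1-s)\le1$ is equivalent to $M\le t_1\mu/(\mu-1)$. In that regime $R(\mu,s)\ge1-1/\mu+1/\mu^2\ge3/4$, with equality at $\mu=2$ and $s=1/2$, which recovers the theorem of \citet{KKZ25}. Removing the condition gives the following.

\begin{corollary}\label{cor:greedy}
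Over all networks and budgets, the approximation ratio of \greedy\ is exactly $1-1/e$. Over networks with largest initial threat index $\mu$, it is exactly $1-(\ln\mu)/\mu$ if $\mu\le e$, and $1-1/e$ if $\mu\ge e$.
\end{corollary}

\begin{proof}
The case $\mu=1$ was discussed above, so let $\mu>1$. Let $u_0$ solve $u_0'=\phi(u_0)$ with $u_0(0)=0$. Since $u_0'\le1$, we have $u_0(s)\le s$, and comparison with \eqref{eq:ode} gives $R(\mu,s)\ge u_0(1)$. Moreover, $R(\mu,s)\to u_0(1)$ as $s\to0$. The computation in the previous proof, with $s=0$, shows that $u_0(1)$ has the stated value. Finally, $(\ln\mu)/\mu\le1/e$ for all $\mu\geq1$.
\end{proof}

\section{Monotone policies beyond \greedy}\label{sec:monotone}

\greedy\ performs badly when its early injections would be made redundant by the optimal plan for a larger budget. In this section we show that most of this loss can be avoided (Section~\ref{sec:clock}), but not all of it (Section~\ref{sec:limits}).

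\subsection{A better policy}\label{sec:clock}

The function $\OPT$ is concave, piecewise linear, and constant for $M\ge\sum_iL_i$. Let $0=M_0<M_1<\dots<M_k$ be such that $\OPT$ has slope $\sigma_i$ on $[M_{i-1},M_i]$, where $\sigma_1>\dots>\sigma_k>0$, and is constant after $M_k$. Let $m_i=M_i-M_{i-1}$, and let $y^i$ be an optimal injection vector for budget $M_i$. Since $\OPT$ is strictly increasing on $[0,M_k]$, we have $|y^i|=M_i$.

Our policy maintains a price for money that starts at $\sigma_1$ and decays exponentially in an auxiliary time $\theta$. At each moment, it pays out the plan $y^i$ that is optimal at the current price, at a rate of one full plan per unit of time.

\begin{algorithm}[h]
\caption{The \clock\ cash injection policy}
\begin{algorithmic}[1]
\State Set $\beta=13/15$.
\State Set $\theta_i=\frac1\beta\ln(\sigma_1/\sigma_i)$ for $i=1,\dots,k$, and $\theta_{k+1}=\infty$.
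\State Set $y(\theta)=y^i$ for $\theta\in[\theta_i,\theta_{i+1})$.
\State Let $\theta$ increase from $0$, injecting cash at rate $y(\theta)$, until the budget is exhausted.
\end{algorithmic}
\end{algorithm}

The total amount injected by time $\theta$ increases continuously and strictly from $0$ to $\infty$. Hence \clock\ defines a monotone policy. Its analysis reduces to an inequality in one variable.

\begin{lemma}\label{lem:scalar}
Let $\beta=13/15$ and $\rho=0.8203$. For every real $\tau$,
\[
e^{\beta\tau}\min\{1,\tau^+\}\ \ge\ \tau^++(\rho e^{\beta\tau}-1)^+ .
\]
\end{lemma}

\begin{proof}
Both sides vanish for $\tau\le0$, so let $\tau>0$. We have $e^{\beta\tau}\ge1$ and $e^{\beta\tau}\ge e\beta\tau\ge\tau$, so the left-hand side is at least $\tau$. It remains to show that it is at least $\tau+\rho e^{\beta\tau}-1$.

For $\tau\le1$, this is equivalent to $(1-\tau)(1-e^{-\beta\tau})\le1-\rho=0.1797$. Since $1-e^{-a}\le2a/(2+a)$ for $a\ge0$, it suffices that $26\tau(1-\tau)\le0.1797\,(30+13\tau)$, that is,
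\[
26\tau^2-23.6639\,\tau+5.391\ge0 .
\]
This holds because $23.6639^2<560<4\cdot26\cdot5.391$.

For $\tau\ge1$, it is equivalent to $(\tau-1)e^{-\beta\tau}\le1-\rho$. The left-hand side is largest at $\tau=1+1/\beta$, where it equals $\frac{15}{13}e^{-28/15}<0.179$.
\end{proof}

\begin{theorem}\label{thm:clock}
On every network, the approximation ratio of \clock\ is at least $0.8203$.
\end{theorem}

\begin{proof}
Set $y(\xi)=0$ for $\xi<0$. For every real $\xi$,
\begin{equation}\label{eq:plans}
|y(\xi)|=\sum_{i:\,\theta_i\le\xi}m_i
\qquad\text{and}\qquad
\Delta\liq(y(\xi))=\sum_{i:\,\theta_i\le\xi}\sigma_im_i .
\end{equation}
Fix a budget $M>0$, let $\theta$ be the time at which it is exhausted, and let $x=\int_0^\theta y(\xi)\,d\xi$ be the resulting injection vector. Write $\tau_i=\theta-\theta_i$ and $\lambda=\sigma_1e^{-\beta\theta}$, so that $\sigma_i=\lambda e^{\beta\tau_i}$. Integrating the first identity in \eqref{eq:plans} gives
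\begin{equation}\label{eq:spent}
M=\sum_im_i\tau_i^+ .
\end{equation}

The vector $x$ is coordinatewise at least $\int_{\theta-1}^\theta y(\xi)\,d\xi$, which is an average of the vectors $y(\xi)$. As $\Delta\liq$ is nondecreasing and concave, Jensen's inequality and \eqref{eq:plans} give
\begin{equation}\label{eq:value}
\Delta\liq(x)\ \ge\ \int_{\theta-1}^\theta\Delta\liq(y(\xi))\,d\xi\ =\ \lambda\sum_im_i\,e^{\beta\tau_i}\min\{1,\tau_i^+\}.
\end{equation}

Next, $\OPT(M)=\sum_i\sigma_ia_i$ for some $a_i\in[0,m_i]$ with $\sum_ia_i\le M$. Let $\rho=0.8203$. Using $\rho\sigma_i\le\lambda+(\rho\sigma_i-\lambda)^+$ and \eqref{eq:spent}, we obtain
\begin{equation}\label{eq:opt}
\rho\,\OPT(M)\ \le\ \lambda M+\sum_im_i(\rho\sigma_i-\lambda)^+\ =\ \lambda\sum_im_i\Big(\tau_i^++(\rho e^{\beta\tau_i}-1)^+\Big).
\end{equation}
By Lemma~\ref{lem:scalar}, each term of the sum in \eqref{eq:value} is at least the corresponding term in \eqref{eq:opt}. Hence $\Delta\liq(x)\ge\rho\,\OPT(M)$.
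\end{proof}

The proof uses only that the objective is nondecreasing and concave, and that $\OPT$ has finitely many pieces. It therefore also applies when payments carry nonnegative weights, or when liquidity is averaged over finitely many scenarios for the external assets.

We have not bounded the number $k$ of breakpoints, so \clock\ itself need not run in polynomial time. Its existence, however, is enough to obtain an efficient algorithm.

\begin{theorem}\label{thm:lp}
Given a network with rational data and a rational $\varepsilon\in(0,1)$, one can compute, in time polynomial in the input size and $1/\varepsilon$, a monotone policy whose ratio is at least $1/(1+\varepsilon)$ times that of any monotone policy for this network. In particular, a monotone policy with ratio at least $0.82$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
During the first round of \greedy, the payments are affine functions of the injected amount, given by a nonsingular rational linear system. Hence $t_1$ can be computed in polynomial time and has polynomial bit length. Let $B_j=(1+\varepsilon)^jt_1$ for $j=0,\dots,J$, where $J\ge0$ is the least index with $B_J\ge\sum_iL_i$. Then $J$ is polynomial in the input size and $1/\varepsilon$. Compute each $\OPT(B_j)$ by linear programming, and then solve the following linear program in the variables $r$, $x^j$ and $p^j$:
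\[
\begin{array}{lll}
\text{maximize} & r & \\
\text{subject to} & 0\le x^0\le x^1\le\dots\le x^J, & \\
& |x^j|\le B_j,\quad p^j\in P(x^j), & \forall j,\\
& |p^j|-\liq(0)\ge r\cdot\OPT(B_j), & \forall j.
\end{array}
\]
A monotone policy with ratio $r$ yields a feasible solution of value $r$. So the optimal value $r^*$ is at least the ratio of every monotone policy.

From an optimal solution, define $x(M)=(M/B_0)\,x^0$ for $M<B_0$, $x(M)=x^j$ for $B_j\le M<B_{j+1}$, and $x(M)=x^J$ for $M\ge B_J$. This is a monotone policy, and $\Delta\liq(x^j)\ge r^*\OPT(B_j)$ for all $j$. For $M<B_0$ its ratio is at least $r^*$, because $\Delta\liq$ is concave and $\OPT(M)=\mu M$ on $[0,t_1]$. For $B_j\le M<B_{j+1}$, concavity gives $\OPT(M)\le(1+\varepsilon)\OPT(B_j)$. For $M\ge B_J$, we have $\OPT(M)=\OPT(B_J)$. The ratio is thus at least $r^*/(1+\varepsilon)$.

By Theorem~\ref{thm:clock}, $r^*\ge0.8203$, and the last claim follows with $\varepsilon=1/4000$.
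\end{proof}

\subsection{Limits of monotone policies}\label{sec:limits}

We conclude with networks in which the optimal recipient keeps moving upstream as the budget grows.

\begin{theorem}\label{thm:upper}
For every $\varepsilon>0$, there is an acyclic network on which every monotone policy has approximation ratio at most $\sqrt3/2+\varepsilon$.
\end{theorem}

\begin{proof}
Let $\gamma=1+\sqrt3$ and $K=\gamma+2$. Fix a large integer $k$ and let $H=(K/\gamma)^k$. The network has a sink and pipes $1,\dots,k$. Pipe $j$ has capacity $K^j$ and length $H(\gamma/K)^j\ge1$, so its liabilities add up to $H\gamma^j$. For $j\ge2$, the outlet of pipe $j$ sends a share $1/K$ to the head of pipe $j-1$ and the rest to the sink. The outlet of pipe $1$ goes to the sink.

Let $z_r=\sum_{j=1}^r\gamma^j$, with $z_0=0$. By (P1), giving $K^r$ to the head of pipe $r$ fills pipes $1,\dots,r$. Hence $\OPT(K^r)\ge Hz_r$ for $r=1,\dots,k$.

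Consider any injection vector $x$, and let $c_i$ be the total amount it gives to the banks of pipe $i$. By (P2) and downward induction on $j$, at most $K^j\sum_{i\ge j}c_iK^{-i}$ enters pipe $j$. Using (P2) again, we get, for every $r\in\{1,\dots,k\}$,
\begin{equation}\label{eq:chain}
\frac{\Delta\liq(x)}{H}\ \le\ \sum_{j=1}^k\gamma^j\min\Big\{1,\ \sum_{i\ge j}c_iK^{-i}\Big\}\ \le\ z_{r-1}+\sum_{i\ge r}c_iK^{-i}(z_i-z_{r-1}).
\end{equation}

Now fix a monotone policy. For each $r$, apply \eqref{eq:chain} to $x(K^r)$ and multiply by $\gamma^{-r}$; then sum over $r=1,\dots,k$. The terms $z_{r-1}$ contribute at most $k/(\gamma-1)$ in total. To bound the other terms, consider a unit of money that is given to pipe $i$ and is first present at budget $K^t$, where $1\le t\le k$. If $i<t$, it contributes nothing. Otherwise it contributes
\[
K^{-i}\sum_{r=t}^i\gamma^{-r}(z_i-z_{r-1})=K^{-i}A_{i-t},
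\qquad\text{where}\quad A_m=\sum_{h=0}^m(m+1-h)\gamma^h .
\]
We have $A_0=1$ and $A_m\ge m+1$, and therefore
\[
A_{m+1}=\gamma A_m+m+2\le(\gamma+2)A_m=KA_m .
\]
Thus $A_m\le K^m$, and the unit contributes at most $K^{-t}$, whichever pipe receives it.

Let $S_t=|x(K^t)|\le K^t$ for $t\geq1$, and $S_0=0$. All injected money together contributes at most
\[
\sum_{t=1}^k(S_t-S_{t-1})K^{-t}
=S_kK^{-k}+\sum_{t=1}^{k-1}S_t\big(K^{-t}-K^{-t-1}\big)
\le1+k\Big(1-\frac1K\Big).
\]
We conclude that
\[
\frac1H\sum_{r=1}^k\gamma^{-r}\Delta\liq(x(K^r))\le k\Big(\frac1{\gamma-1}+1-\frac1K\Big)+1 .
\]
On the other hand,
\[
\frac1H\sum_{r=1}^k\gamma^{-r}\OPT(K^r)\ge\sum_{r=1}^k\frac{\gamma}{\gamma-1}\big(1-\gamma^{-r}\big)\ge\frac{k\gamma}{\gamma-1}-\frac{\gamma}{(\gamma-1)^2}.
\]
The ratio of the policy is at most the quotient of these two bounds. As $k\to\infty$, the quotient tends to
\[
1-\frac{\gamma-1}{\gamma K}=1-\frac1{(1+\sqrt3)^2}=\frac{\sqrt3}2,
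\]
where we used $\gamma-1=\sqrt3$ and $K=\sqrt3\,\gamma$. Taking $k$ large enough completes the proof.
\end{proof}

\section{Conclusions}

We determined the worst-case performance of the greedy bailout policy for all budgets and all values of the largest threat index; its overall approximation ratio is $1-1/e$. We also showed that the advantages of this policy are available at a much smaller loss. The best ratio that monotone policies can guarantee lies between $0.8203$ and $\sqrt3/2$, and $0.82$ is attainable in polynomial time.

The exact value of this best ratio remains open. We conjecture that it is $\sqrt3/2$, but we have not been able to prove this. Whatever the value is, the algorithm of Theorem~\ref{thm:lp} attains it up to a factor of $1+\varepsilon$, so the open question concerns only the analysis. A second direction is to study monotone policies under default costs, where liquidity is no longer concave in the injections and our arguments do not apply.

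\end{document}
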